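# Variational specific-heat bound, zone-center modes and recoilless fraction of Sn-deficient SnO

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lower bound on the harmonic specific heat of a solid with vacancies is derived. It holds at every temperature and concentration, for any spatial arrangement of the defects and any relaxation around them. It reads $\langle C\rangle\ge\bar C^2/(\bar C+Q)$, where $\bar C$ is the specific heat of the crystal with averaged masses and force constants, and $Q$ is an explicit term due to mass fluctuations. No better bound in terms of $\bar C$ and $Q$ exists. For Sn$_{0.9}$O the bound is within 0.3% of the exact value at high temperature. At low temperature it shows that rescaling the perfect-lattice curve by the number of atoms underestimates the specific heat whenever the vacancies lower the mean elastic stiffness by 6% or more. The same construction gives the vacancy shifts of the zone-center modes, limits the B$_{1g}$ weight that vacancies can bring down to the 113 cm$^{-1}$ Raman line, and bounds the Mössbauer exponent.

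---

Tin monoxide is a layered oxide that is usually deficient in tin. The Sn vacancy is its dominant defect under oxygen-rich conditions [1], and the non-stoichiometry is associated with a tweed microstructure [2]. The lattice dynamics, however, has been worked out for the perfect crystal, so the comparison with real samples rests on an uncontrolled step.

Koval *et al.* [3] computed zone-center frequencies by the LAPW method. They identified the Raman line at 113 cm$^{-1}$ as E$_g$, against an earlier B$_{1g}$ assignment [4], and refined a previous shell model [5]. They also measured the specific heat of a powder with about 10% Sn vacancies. The defects entered their calculation only through the number of atoms per formula unit, 1.9 instead of 2, that is, through a constant factor 0.95. The agreement is good above 15 K. However, the measured maximum of $C_p/T^3$ lies at 10 K and is slightly higher than the calculated one at 16 K. Vacancies and their elastic relaxation were named as neglected effects. A later comparison with the measured Sn phonon density of states (PDOS) [6], and the first-principles phonon data now available [7], also use the perfect lattice.

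The general theory of defective lattices does not supply the missing inequality. Single-defect Green's functions require low concentrations [8]. The coherent potential approximation and its cluster extensions [9] give no bound on the error, and neither do the model studies of low-frequency excess modes and non-affine softening [10]. Moment methods are rigorous [11], but without extra low-frequency input their lower bounds miss the $T^3$ law. The Voigt bound on the elastic constants [12] concerns only the limit $T\to0$. The closest result we know is the averaged variational principle of Kröger, extended to graphs by Harrell and Stubbe [13]. Applied to a one-species lattice with a fraction $p$ of occupied sites, it gives $\langle C\rangle\ge p\,\bar C$. This loses a factor $p$ at low temperature, as much as the vacancy effect one wants to find.

In this work we obtain an all-temperature bound that removes this loss and allows arbitrary random masses and force constants. It follows from a variational principle for the specific heat whose trial fields need not be orthogonal, so that one set of fields serves for all configurations. We then reconsider the zone-center modes, the specific heat and the recoilless fraction of Sn$_{1-c}$O. The treatment is analytic, and the numbers quoted follow by elementary arithmetic from those of Ref. [3].

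We label the atoms by the $N$ sites of the parent lattice. A configuration is given by two $3N\times3N$ matrices. The diagonal matrix $M$ contains the masses $m_i\ge0$, with $m_i=0$ at a vacancy. The symmetric force-constant matrix $\Phi$ is stable, $\Phi\ge0$, and its rows and columns vanish at vacant sites. It refers to the relaxed positions and may depend on the whole configuration in any way. Elastic relaxation, charge compensation and Coulomb forces are therefore allowed. The squared frequencies are the eigenvalues of $D=M^{-1/2}\Phi M^{-1/2}$ on the occupied sites, and functions of $D$ are set to zero on the vacant ones.

Brackets denote the average over an arbitrary ensemble of configurations with finite second moments and $\bar m_i=\langle m_i\rangle>0$. The *average crystal* has $\bar M=\langle M\rangle$ and $\bar\Phi=\langle\Phi\rangle$. Its modes satisfy

$$
\bar\Phi\,\bar u_a=\lambda_a\bar M\bar u_a ,\qquad \bar u_a\cdot\bar M\bar u_b=\delta_{ab},
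\tag{1}
$$

and the vectors $e_a=\bar M^{1/2}\bar u_a$ are orthonormal. If the ensemble has the symmetry of the parent lattice, Eq. (1) is an ordinary periodic problem, with twelve branches for SnO.

Imposing the pattern $\bar u_a$ on the atoms actually present gives the vector $\psi_a=M^{1/2}\bar u_a$. Its distribution $\sigma_a$ over the true squared frequencies is defined by $\int F\,d\sigma_a=\langle\psi_a\cdot F(D)\psi_a\rangle$. Since $M^{1/2}DM^{1/2}=\Phi$, Eq. (1) gives

$$
\int d\sigma_a=1,\qquad \int\lambda\,d\sigma_a=\lambda_a,\qquad
v_a\equiv\int(\lambda-\lambda_a)^2d\sigma_a=\Big\langle\sum_{i\ \rm occupied}\frac{\big|[(\Phi-\lambda_aM)\bar u_a]_i\big|^2}{m_i}\Big\rangle .
\tag{2}
$$

The squared frequencies of the average crystal are thus exact centroids for the disordered solid.

We first evaluate these centroids at the zone center. For this purpose we adopt the *dilution model*, which is not needed for the general bounds below. Each pair of atoms has energy $\frac12(u_i-u_j)\cdot\phi_{ij}(u_i-u_j)$, with $\phi_{ij}$ symmetric. Each Sn site is occupied independently with probability $p=1-c$, and a vacancy deletes its own pairs. On average, the Sn mass and the Sn–O forces are then multiplied by $p$, the Sn–Sn forces by $p^2$, and the O–O forces by 1.

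By symmetry, the Sn–O tensors around any atom add up to ${\rm diag}(K_x,K_x,K_z)$. The infrared modes move the two species rigidly against each other, so $K_x=\mu\,\omega^2({\rm E}_u)$ and $K_z=\mu\,\omega^2({\rm A}_{2u})$, with $\mu$ the Sn–O reduced mass. The A$_{1g}$ mode moves only Sn, and $m_{\rm Sn}\omega^2$ equals $K_z$ plus an Sn–Sn term. The B$_{1g}$ mode moves only O, and $m_{\rm O}\omega^2$ equals $K_z$ plus an O–O term. Rescaling each term gives

$$
\begin{aligned}
{\rm E}_u,\ {\rm A}_{2u}:&\quad \lambda=r\,\omega^2,\qquad r=1-\frac{c\,m_{\rm Sn}}{m_{\rm Sn}+m_{\rm O}},\\
{\rm A}_{1g}:&\quad \lambda=p\,\omega^2+cK_z/m_{\rm Sn},\\
{\rm B}_{1g}:&\quad \lambda=\omega^2-cK_z/m_{\rm O}.
\end{aligned}
\tag{3}
$$

The two E$_g$ modes share a $2\times2$ dynamical matrix, with index 1 for Sn and 2 for O. In the same way, its elements become

$$
pD_{11}+cK_x/m_{\rm Sn},\qquad D_{22}-cK_x/m_{\rm O},\qquad \sqrt p\,D_{12}.
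\tag{4}
$$

The LAPW frequencies and the amplitude ratio 0.17 of Ref. [3] give $D_{11}=1.35\times10^4$, $D_{22}=2.11\times10^5$ and $|D_{12}|=1.24\times10^4$ cm$^{-2}$. Table I shows the results for $c=0.1$. The A$_{2u}$ frequency was left undetermined in Ref. [3], so we let it range between the two estimates quoted there, 240 and 396 cm$^{-1}$. The low E$_g$ centroid moves by only 2 cm$^{-1}$, while the B$_{1g}$ centroid stays at about 330 cm$^{-1}$ or above.

A high centroid does not by itself exclude a defect-induced B$_{1g}$ component at low frequency, but the variance limits it. The B$_{1g}$ pattern exerts no force on an Sn atom, whichever other Sn sites are vacant. The residual force on the O atom $i$ is $\sum_j(\eta_j-p)\phi_{ij}\bar u_i$, where $\eta_j=0,1$ are the Sn occupations. Equation (2) then gives $v=pc\sum_j|\phi_{ij}\hat z|^2/m_{\rm O}^2$.

Suppose in addition that the Sn–O coupling is confined to the four nearest neighbors, with $\phi_{ij}\ge0$. For a bond in the $xz$ mirror plane we have $\phi_{yz}=0$, $\phi_{zz}=K_z/4$ and $2\phi_{xx}+2\phi_{yy}=K_x$. Hence $\phi_{xz}^2\le\phi_{xx}\phi_{zz}\le K_xK_z/8$. With Cantelli's inequality we obtain, for $\lambda_0$ below the centroid $\lambda$,

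$$
v\le\frac{pc\,K_z(K_z+2K_x)}{4m_{\rm O}^2},\qquad
\sigma_{{\rm B}_{1g}}\big([0,\lambda_0]\big)\le\frac{v}{v+(\lambda-\lambda_0)^2}.
\tag{5}
$$

For $c=0.1$ and $\omega({\rm A}_{2u})=396$ cm$^{-1}$, we have $v\le8.33\times10^8$ cm$^{-4}$ and $\lambda=1.087\times10^5$ cm$^{-2}$. At most 9% of the B$_{1g}$ weight then lies below 130 cm$^{-1}$. The limit decreases with $K_z$ and is 2% for 240 cm$^{-1}$. Within this model, vacancies cannot bring the B$_{1g}$ mode down to the observed line, although a weak satellite is not excluded.

We now return to an arbitrary ensemble and consider the specific heat. In units of $k_B$,

$$
C={\rm Tr}\,h(D)^2,\qquad
h(\omega^2)=\frac{\hbar\omega/2k_BT}{\sinh(\hbar\omega/2k_BT)}=\prod_{n=1}^\infty\Big(1+\frac{\omega^2}{\nu_n^2}\Big)^{-1},
\tag{6}
$$

where $\nu_n=2\pi nk_BT/\hbar$ and $h^2$ is the Einstein function. The derivatives of each factor with respect to $\lambda=\omega^2$ alternate in sign, and so do those of the product. Thus $h>0$, $h'\le0$, $h''\ge0$ and $h'''\le0$ for $\lambda\ge0$.

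For any real symmetric matrix $Z$, the inequality ${\rm Tr}\,[h(D)-Z]^2\ge0$ reads

$$
C\ge2\,{\rm Tr}\,[h(D)Z]-{\rm Tr}\,Z^2 .
\tag{7}
$$

Take any displacement fields $u_a$ and put $Z=\sum_a(M^{1/2}u_a)(M^{1/2}u_a)^T$. Jensen's inequality for the convex function $h$, applied to each term of the first trace, gives

$$
C=\max_{\{u_a\}}\Big[\,2\sum_a(u_a\cdot Mu_a)\;h\Big(\frac{u_a\cdot\Phi u_a}{u_a\cdot Mu_a}\Big)-\sum_{a,b}(u_a\cdot Mu_b)^2\Big].
\tag{8}
$$

Fields with $u_a\cdot Mu_a=0$ contribute nothing. The maximum is reached by the normal modes, normalized to $u_a\cdot Mu_a=h(\omega_a^2)$. Replacing an orthogonality constraint by a quadratic overlap term is an idea from the orbital-minimization functionals of electronic-structure theory [14]. Here it allows the same fields to be used in configurations with different masses and different numbers of atoms.

This leads to our main result. *For every ensemble and every temperature,*

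$$
\boxed{\ \langle C\rangle\ \ge\ \frac{\bar C^{\,2}}{\bar C+Q}\ }
\tag{9}
$$

*where $\bar C=\sum_ah(\lambda_a)^2$ is the specific heat of the average crystal and*

$$
Q=\sum_{i,j}\Gamma_{ij}\|X_{ij}\|^2,\qquad
\Gamma_{ij}=\frac{\langle m_im_j\rangle}{\bar m_i\bar m_j}-1,\qquad
X=\sum_ah(\lambda_a)\,e_ae_a^T .
\tag{10}
$$

Here $X_{ij}$ is the $3\times3$ block of $X$ joining sites $i$ and $j$, and $\|X_{ij}\|^2$ is the sum of the squares of its elements.

To prove Eq. (9), choose any numbers $y_a$ with

$$
0<y_a\le\int h\,d\sigma_a .
\tag{11}
$$

Put $X=\sum_ay_ae_ae_a^T$ and $S=\sum_ay_a^2={\rm Tr}\,X^2$, and define $Q$ from this $X$ as in Eq. (10). In Eq. (7) take $Z=t\sum_ay_a\psi_a\psi_a^T$ with $t>0$. By the definition of $\sigma_a$,

$$
\langle{\rm Tr}\,[h(D)Z]\rangle=t\sum_ay_a\int h\,d\sigma_a\ge tS .
\tag{12}
$$

The blocks of $Z$ are $Z_{ij}=t\,(m_im_j/\bar m_i\bar m_j)^{1/2}X_{ij}$. Therefore

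$$
\langle{\rm Tr}\,Z^2\rangle=t^2\sum_{i,j}(1+\Gamma_{ij})\|X_{ij}\|^2=t^2(S+Q).
\tag{13}
$$

Hence $\langle C\rangle\ge2tS-t^2(S+Q)$, and the choice $t=S/(S+Q)$ gives

$$
\langle C\rangle\ge\frac{S^2}{S+Q}.
\tag{14}
$$

By Eq. (2) and Jensen's inequality, $y_a=h(\lambda_a)$ satisfies Eq. (11). This proves Eq. (9).

Because $h$ decreases, the proof also works when $\bar\Phi$ is replaced by any larger matrix. This covers shell models, in which $u\cdot\Phi u$ is a minimum over the shell displacements. An average of minima does not exceed the minimum of the average. One may therefore average the core–shell energy first and eliminate the shells afterwards.

If the masses are not random, then $Q=0$ and Eq. (9) reduces to the standard convexity inequality for traces, $\langle C\rangle\ge\bar C$. Fluctuations of the force constants about a fixed mean can thus only raise the specific heat. Missing atoms can lower it, and $Q$ limits by how much.

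The bound is the best possible one in terms of $\bar C$ and $Q$. Consider uncoupled oscillators, each present independently with probability $p$. Then $X$ is diagonal and $Q=(c/p)\bar C$, so both sides of Eq. (9) equal $p\bar C$ at all temperatures. Every positive pair $(\bar C,Q)$ occurs in this way. The same data give no useful upper bound. If $\Phi=\bar\Phi/\epsilon$ with probability $\epsilon$ and $\Phi=0$ otherwise, $\langle C\rangle$ approaches the classical value as $\epsilon\to0$.

With more information the bound can be raised. Suppose that all squared frequencies are at most $\Lambda$, and let $d_a=\Lambda-\lambda_a>0$. Following the quadrature method of Ref. [11], put

$$
y_a=w_a\,h(\lambda_a')+(1-w_a)\,h(\Lambda),\qquad
\lambda_a'=\lambda_a-\frac{v_a}{d_a},\qquad
w_a=\frac{d_a^2}{d_a^2+v_a}.
\tag{15}
$$

This two-point distribution has the same mean and variance as $\sigma_a$, and $\lambda'_a\ge0$ because $v_a\le\lambda_ad_a$. Let $q$ be the quadratic tangent to $h$ at $\lambda_a'$ and equal to it at $\Lambda$. The interpolation remainder is $h(\lambda)-q(\lambda)=h'''(\xi)(\lambda-\lambda_a')^2(\lambda-\Lambda)/6$, which is non-negative on $[0,\Lambda]$. Hence $\int h\,d\sigma_a\ge\int q\,d\sigma_a=y_a$, and Eq. (14) applies. On an acoustic branch where $v_a/\lambda_a\to b$, the squared sound velocity entering the bound is reduced by a further factor $1-b/\Lambda$. This accounts for part of the non-affine softening.

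For Sn$_{1-c}$O with independent vacancies, $\Gamma_{ii}=c/p$ on the Sn sites and all other elements vanish. The block $X_{ii}$ is diagonal by the tetragonal site symmetry. Per mole of formula units, Eq. (9) becomes

$$
\frac{C_v(T)}{R}\ \ge\
\frac{\Big[6\displaystyle\int\bar g\,h^2\,d\omega\Big]^2}
{6\displaystyle\int\bar g\,h^2\,d\omega+\frac{c}{1-c}\sum_{\alpha=x,y,z}\Big[\int\bar g_\alpha\,h\,d\omega\Big]^2}.
\tag{16}
$$

Here $\bar g$ is the PDOS of the average crystal and $\bar g_\alpha$ is its Sn-PDOS projected on the direction $\alpha$, each normalized to one. Equation (16) takes the place of the rescaled formula of Ref. [3]. It needs a single periodic calculation and no assumption about the form of the interactions.

Correlations such as those of the tweed change only the coefficient of the last term. Indeed,

$$
\|X_{ij}\|^2=\sum_{a,b}h(\lambda_a)h(\lambda_b)\,(e_{a,i}\cdot e_{b,i})(e_{a,j}\cdot e_{b,j})
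$$

is a positive semidefinite matrix in $i,j$. It follows that $Q\le\gamma\sum_{i\in{\rm Sn}}\|X_{ii}\|^2$, where $\gamma$ is the largest eigenvalue of $\Gamma$, that is, the peak of the vacancy structure factor in this normalization. If the ensemble keeps the average symmetry, Eq. (16) holds with $c/(1-c)$ replaced by $\gamma$. For any correlations we also have $\Gamma_{ij}\le c/p$, so $Q\le(c/p)\bar C$. Equation (9) is therefore never weaker than $\langle C\rangle\ge p\bar C$.

The two temperature limits behave differently. At high temperature $h\to1$, and for $c=0.1$ Eq. (16) gives $C_v\ge5.684R$, against the exact $5.7R$. For a one-species lattice with independent vacancies, Eq. (9) is exact through order $T^{-2}$. To that order $\sum_i\|X_{ii}\|^2=\bar C$, so the bound equals $p\bar C$. This is also the true value, since $\langle{\rm Tr}\,D\rangle=p\sum_a\lambda_a$.

At low temperature, an average crystal with a Debye spectrum has $\bar g_\alpha=O(\omega^2)$. For bounded $\gamma$ we then have $Q=O(T^6)$ per site, whereas $\bar C\propto T^3$. In the macroscopic limit,

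$$
\liminf_{T\to0}\ \langle C\rangle/\bar C\ \ge\ 1 .
\tag{17}
$$

The factor $p$ of the earlier method has disappeared. A single formula thus joins the Voigt bound to the Dulong–Petit limit, with a rigorous inequality at every temperature between them.

This shows where a constant factor fails. At fixed cell volume, the density of the average crystal is $r$ times that of the perfect one, with $r=0.912$ for $c=0.1$. Suppose that its elastic energy is at most $s$ times that of the perfect crystal for every strain. Its squared sound velocities are then at most $s/r$ times the perfect ones. With $C_0$ the perfect-lattice specific heat, Eq. (17) gives

$$
\liminf_{T\to0}\ \langle C\rangle/C_0\ \ge\ (r/s)^{3/2}.
\tag{18}
$$

The right-hand side exceeds 0.95 as soon as $s\le0.94$ (Table II). In the dilution model, a stiffness carried by Sn–O bonds has $s=p$, and one carried by Sn–Sn bonds has $s=p^2$. The true Debye coefficient then exceeds the rescaled one by at least 7% and 25%, respectively. The correction has the sign of the discrepancy found near 10 K in Ref. [3].

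Finally, we consider the Mössbauer effect. For photons of wave number $\kappa$ along $\alpha$, an Sn atom at site $i$ has $-\ln f_i=\kappa^2W_{i\alpha}$, where $W_{i\alpha}$ is its thermal mean-square displacement. With the boundaries clamped,

$$
W_{i\alpha}=k_BT\sum_{n=-\infty}^{\infty}\ \sup_u\,\big(2u_{i\alpha}-u\cdot A_nu\big),\qquad A_n=\Phi+\nu_n^2M .
\tag{19}
$$

Each supremum is the diagonal element $(A_n^{-1})_{i\alpha,i\alpha}$. We average over the configurations in which site $i$ is occupied. Since $A_n\ge0$, its conditional mean is at most $\langle A_n\rangle/p$. An average of suprema is at least the supremum of the average, so

$$
\langle W_{i\alpha}\rangle_{i\ \rm occupied}\ \ge\ p\,\bar W_{i\alpha},
\tag{20}
$$

where $\bar W_{i\alpha}$ belongs to the average crystal, with Sn mass $p\,m_{\rm Sn}$. The mean Mössbauer exponent is therefore bounded at all temperatures by the same periodic calculation that enters Eq. (16).

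These results are confined to the harmonic approximation. We have not evaluated Eq. (16) over the Brillouin zone for a specific model of SnO, nor determined $s$. As the bound is one-sided, it does not establish that vacancies account for the whole shift of the maximum from 16 K to 10 K. It does provide a strict test for any model of the real solid: averaged masses and force constants for which Eq. (16) exceeds the measured lattice specific heat at even one temperature are excluded, whatever the local relaxation.

**References**

[1] A. Togo, F. Oba, I. Tanaka and K. Tatsumi, Phys. Rev. B **74**, 195128 (2006).

[2] M.S. Moreno, A. Varela and L.C. Otero-Díaz, Phys. Rev. B **56**, 5186 (1997).

[3] S. Koval, R. Burriel, M.G. Stachiotti, M. Castro, R.L. Migoni, M.S. Moreno, A. Varela and C.O. Rodriguez, arXiv:cond-mat/9911206 (1999).

[4] J. Geurts, S. Rau, W. Richter and F.J. Schmitte, Thin Solid Films **121**, 217 (1984).

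[5] S. Koval, M.G. Stachiotti, R.L. Migoni, M.S. Moreno, R.C. Mercader and E.L. Peltzer y Blancá, Phys. Rev. B **54**, 7151 (1996).

[6] H. Giefers *et al.*, Phys. Rev. B **74**, 094303 (2006).

[7] A. Togo, *Ab-initio phonon calculation for SnO, P4/nmm*, NIMS Materials Data Repository, materials id 2097.

[8] A.A. Maradudin, E.W. Montroll, G.H. Weiss and I.P. Ipatova, *Theory of Lattice Dynamics in the Harmonic Approximation*, 2nd ed. (Academic, New York, 1971).

[9] D.W. Taylor, Phys. Rev. **156**, 1017 (1967); R. Zhang, Z. Cheng and C.A. Marianetti, arXiv:2612.02933.

[10] W. Schirmacher, G. Diezemann and C. Ganter, Phys. Rev. Lett. **81**, 136 (1998); J. Krausser, R. Milkus and A. Zaccone, arXiv:1707.07486.

[11] J.C. Wheeler and R.G. Gordon, J. Chem. Phys. **51**, 5566 (1969).

[12] R. Hill, Proc. Phys. Soc. A **65**, 349 (1952).

[13] P. Kröger, J. Funct. Anal. **106**, 353 (1992); E.M. Harrell II and J. Stubbe, arXiv:1308.5340.

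[14] F. Mauri, G. Galli and R. Car, Phys. Rev. B **47**, 9973 (1993); P. Ordejón, D.A. Drabold, M.P. Grumbach and R.M. Martin, Phys. Rev. B **48**, 14646 (1993).

**TABLE I.** Zone-center TO frequencies of perfect SnO, from Ref. [3], and centroids $\sqrt{\lambda_a}$ for Sn$_{0.9}$O in the dilution model, from Eqs. (3) and (4), in cm$^{-1}$. The last two columns correspond to the two estimates of the A$_{2u}$ frequency.

| Mode | Perfect lattice | Sn$_{0.9}$O, A$_{2u}$ at 240 | Sn$_{0.9}$O, A$_{2u}$ at 396 |
|---|---|---|---|
| E$_g$ | 460 | 453 | 453 |
| A$_{2u}$ | 240 or 396 | 229 | 378 |
| B$_{1g}$ | 350 | 343 | 330 |
| E$_u$ | 271 | 259 | 259 |
| A$_{1g}$ | 212 | 203 | 206 |
| E$_g$ | 113 | 111 | 111 |

**TABLE II.** Specific heat of Sn$_{0.9}$O divided by that of the perfect lattice, per formula unit. The parameter $s$ bounds the elastic stiffness of the average crystal relative to the perfect one.

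| Limit | Rescaling of Ref. [3] | Lower bound, Eqs. (16) and (18) |
|---|---|---|
| $T\to\infty$ | 0.95 (exact) | 0.947 |
| $T\to0$, $s=0.94$ | 0.95 | 0.955 |
| $T\to0$, $s=p=0.90$ | 0.95 | 1.019 |
| $T\to0$, $s=p^2=0.81$ | 0.95 | 1.194 |
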